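\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Orthogonality of sine-Gordon fields]
{Orthogonality of sine-Gordon fields on bounded domains for
$6\pi\le\beta^2<8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

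\begin{abstract}
The sine-Gordon field is the planar Gaussian free field perturbed by the
interaction $z\cos\beta\phi$, with $\beta^2<8\pi$. Whether one sample reveals
the interaction depends on $\beta$. For $\beta^2<4\pi$ the finite-volume law has
a density with respect to the free field. Gubinelli and Meyer \cite{GM} proved
that it is singular for $4\pi\le\beta^2<6\pi$, and Garban and Kupiainen
\cite{GK} reached $8\pi$ for a hierarchical version of the model. To our
knowledge, the range $6\pi\le\beta^2<8\pi$ has been open for the Euclidean
model.

We settle this range. For every $z>0$, every continuum limit is singular with
respect to the free field on every nonempty open set. The volume may be finite
or infinite, and the mass may vanish. Limits with different parameters
$(\beta,z)$ are also mutually singular.

The separating statistic is a normalized Whittle score built from localized
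Fourier coefficients, which we take from Pillai's work on Mat\'ern fields
\cite{Pillai}. Its information scale diverges exactly when $\beta^2\ge6\pi$. To
analyze it under the non-Gaussian law, we combine perturbation theory of finite
order with correlation inequalities.
\end{abstract}
\maketitle

\section{Introduction}

The two-dimensional sine-Gordon model is a basic example of an interacting
Euclidean field, and it is dual to the two-component Coulomb gas. Fix a mass
$m>0$ and put $A=m^2-\Delta$. For $0<\eps<1$, let $\nu_{\eps,m}$ be the law of
the smooth centered Gaussian field on $\R^2$ with covariance
$A^{-1}e^{-\eps^2A}$. Given $\beta>0$, an activity $z\ge0$ and a bounded Borel
set $\Lambda$, the regularized sine-Gordon measure is
\begin{equation}\label{eq:model}
\mu_{\eps,\Lambda,m}(d\phi)\ \propto\
\exp\Big(2z\,\eps^{-\beta^2/4\pi}\int_\Lambda\cos\beta\phi(x)\,dx\Big)\,
\nu_{\eps,m}(d\phi).
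\end{equation}
Continuum fields are obtained by letting $\eps\to0$, possibly together with
$\Lambda\uparrow\R^2$ and $m\to0$. Their small scales are governed by the
exponent
\begin{equation}\label{eq:kappa}
\kappa:=2-\frac{\beta^2}{4\pi}.
\end{equation}
In a box of side $r$ the interaction has effective strength $zr^\kappa$. In the
subcritical regime $\beta^2<8\pi$ this tends to zero with $r$, so each small box
looks nearly free.

\subsection{Fixed-domain observations and singularity}

Suppose that one sample of the field is observed on a bounded open set $\Omega$.
Each small box carries little evidence of the interaction, but $\Omega$ contains
many boxes. The question is whether the evidence adds up to certainty, that is,
whether the law is singular with respect to the free field.

For $\beta^2<4\pi$ it is not: in finite volume the renormalized cosine is an
exponentially integrable random variable \cite{Fr}. Gubinelli and Meyer
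\cite{GM} proved singularity of the finite-volume measure for
$4\pi\le\beta^2<6\pi$. Garban and Kupiainen \cite{GK} proved singularity on the
whole interval from $4\pi$ to $8\pi$ when the free field is replaced by a
hierarchical one. These results leave out the Euclidean model with
$6\pi\le\beta^2<8\pi$. This is also the range in which the number of divergent
terms in the expansion of the free energy grows without bound.

\subsection{Our contribution}

Theorem~\ref{thm:main} proves singularity for $6\pi\le\beta^2<8\pi$, including
the endpoint $6\pi$. The conclusion is local, since it concerns the restriction
of $\Delta\phi$ to an arbitrarily small open set. There is no smallness
assumption on $z$, and infinite-volume and massless limits are included.

We also show that different pairs $(\beta,z)$ with $z>0$ give mutually singular
laws. In the language of spatial statistics, both parameters are microergodic.
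Theorem~\ref{thm:limit} gives a quadratic statistic that converges to an
explicit multiple of $z^2$. Our statements hold for every limit point of
\eqref{eq:model}. We neither use nor prove uniqueness of the limit.

\subsection{Idea of the proof}

Pillai \cite{Pillai} separates two Mat\'ern laws on a bounded subset of $\R^4$
as follows. He multiplies the field by a smooth cutoff and takes Fourier
coefficients. Their variances under the two laws differ by a small relative
amount $\delta$. He sums the centered squared coefficients with weights $\delta$
and divides by the information $\sum\delta^2$. The variance of this normalized
score is at most a constant over the information, so even logarithmic divergence
gives singularity.

We apply this construction to
\begin{equation}\label{eq:X}
X(\xi):=\big\langle\Delta\phi,\ \chi\,e^{-i\xi\cdot x}\big\rangle,
\qquad \chi\in C_c^\infty(\Omega).
\end{equation}
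The interaction lowers the variance of $X(\xi)$ by a relative amount of order
$z^2|\xi|^{-2\kappa}$. The information up to frequency $N$ is therefore of order
\[
\int_{1\le|\xi|\le N}|\xi|^{-4\kappa}\,d\xi .
\]
This diverges exactly when $\kappa\le\frac12$, which means $\beta^2\ge6\pi$. At
$6\pi$ the divergence is logarithmic, as it is for Mat\'ern fields in dimension
four.

In \cite{Pillai} both laws are Gaussian, and Wick's formula gives the
fluctuations of the score. Here we must control them under the interacting law.
We do so in three steps.

First, we reveal the field scale by scale and approximate its effective
potential to a high but finite order in $z$. The bounds on this approximation
grow polynomially in the increments of the field. Gaussian domination controls
all moments of these increments under the interacting law, so no separate
analysis of large fields is needed.

Second, we compare two controlled diffusions to show that the approximate
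potential gives the true drift up to a very small error per unit area. It\^o's
formula then writes the score as a deterministic shift, a martingale whose
variance is at most the Gaussian one, and a negligible remainder.

Third, we observe that exponential moments of the score are monotone in
$\Lambda$. This makes its convergence uniform in the volume.

\subsection{Related Work}

Ultraviolet stability above $4\pi$ was proved by Benfatto, Gallavotti and
Nicol\`o \cite{BGN}, and for all $\beta^2<8\pi$ by Nicol\`o, Renn and Steinmann
\cite{NRS}. Renormalization group treatments of the full subcritical regime in
finite volume are given in \cite{DH,Pel}. The power counting in
Lemma~\ref{lem:contract}, including the use of the symmetry
$\phi\mapsto-\phi$ for neutral terms, is classical in this literature.

Brydges and Kennedy \cite{BK} applied Polchinski's equation \cite{Pol} to the
model. For $\beta^2<6\pi$ their method underlies the log-Sobolev inequality of
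\cite{BB}, the coupling with the free field in \cite{BH}, and the estimates of
\cite{BW}. The plan of solving the flow equation approximately and treating the
remainder by stochastic control comes from Barashkov and Gubinelli \cite{BG1}
and from \cite{GM}. Identity \eqref{eq:verify} below is the verification
identity behind the Bou\'e--Dupuis formula \cite{BD}.

The correlation inequality in Lemma~\ref{lem:ginibre} is due to Fr\"ohlich and
Park \cite{FP} and rests on Ginibre's duplication argument \cite{Gin}. For
singularity results on polynomial interactions, see \cite{BG2,HKN}.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results, and Section~\ref{sec:threshold}
explains the threshold. Sections~\ref{sec:scale}--\ref{sec:remainder} describe
the interacting field across scales. Sections~\ref{sec:local}--\ref{sec:sep}
analyze the localized Fourier coefficients and the score.
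Section~\ref{sec:proof} concludes.

We write $a\lesssim b$ for $a\le Cb$. Constants may depend on $\beta$, $z$,
$\Omega$, the cutoffs $\chi$ and $\psi$, an upper bound $m_0$ for the mass, and
the orders of the moments and expansions involved. They never depend on $\eps$,
on $\Lambda$, on $m\in(0,m_0]$, or on the scales $r,\ell,N$.

\section{Main Result}\label{sec:main}

Fix a nonempty bounded open set $\Omega\subset\R^2$. A \emph{sine-Gordon law on
$\Omega$ with parameters $(\beta,z)$} is a weak limit in $H^{-3}(\Omega)$ of the
laws of $\Delta\phi|_\Omega$ under $\mu_{\eps_k,\Lambda_k,m_k}$, where
\[
\eps_k\to0,\qquad \Lambda_k\supset\Omega,\qquad \sup_km_k<\infty .
\]
Every such sequence is tight; see Section~\ref{sec:scale}. The sets $\Lambda_k$
may exhaust the plane and $m_k$ may tend to zero, at any relative speed. For
$z=0$ one obtains the Laplacian of the Gaussian free field of any mass $m\ge0$.

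\begin{theorem}\label{thm:main}
For $j=1,2$, let $\mathbf P_j$ be a sine-Gordon law on $\Omega$ with parameters
$(\beta_j,z_j)$, where $6\pi\le\beta_j^2<8\pi$, $z_1>0$ and $z_2\ge0$. If
$(\beta_1,z_1)\ne(\beta_2,z_2)$, then
\[
\mathbf P_1\perp\mathbf P_2 .
\]
In particular, $\mathbf P_1$ is singular with respect to the corresponding law
for the free field of any mass.
\end{theorem}

Since $\Delta\phi|_\Omega$ is a function of $\phi|_\Omega$, and of
$\nabla\phi|_\Omega$, the same conclusion holds for limits in law of the field
or of its gradient.

We now define the statistic. Fix nonzero real functions
$\chi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(B(0,1))$, with $\psi$
radial and nonnegative. Under the massless free field, the coefficient
\eqref{eq:X} has variance $v(\xi)=|\xi|^2\|\chi\|_2^2+\|\nabla\chi\|_2^2$. For
$N\ge1$ put
\begin{equation}\label{eq:SN}
S_N:=\frac1{(2\pi N)^2}\int_{\R^2}|\widehat\psi(\xi/N)|^2
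\big(|X(\xi)|^2-v(\xi)\big)\,d\xi ,
\end{equation}
where $\widehat\psi(\xi)=\int e^{-i\xi\cdot x}\psi(x)\,dx$. For
$0<\eta\le\frac12$ and $\mathcal N_J=\{2,4,\dots,2^J\}$, set
\begin{equation}\label{eq:TJ}
L_J:=\sum_{N\in\mathcal N_J}N^{2-4\eta},\qquad
T_J:=\frac1{L_J}\sum_{N\in\mathcal N_J}N^{-2\eta}S_N .
\end{equation}
Note that $L_J\ge J$. Finally, with $\gamma$ denoting Euler's constant, let
\[
\|h\|_*^2:=\iint\frac{(h(x)-h(x'))^2}{|x-x'|^{\beta^2/2\pi}}\,dx\,dx',
\qquad
a_\beta:=\beta^2(4e^{-\gamma})^{\beta^2/4\pi}\|\chi\|_2^2\|\psi\|_*^2 .
\]
For $4\pi<\beta^2<8\pi$ we have $0<a_\beta<\infty$.

\begin{theorem}\label{thm:limit}
Let $6\pi\le\beta^2<8\pi$, $z\ge0$ and $0<\eta\le\kappa$. Under every
sine-Gordon law on $\Omega$ with parameters $(\beta,z)$, the statistic $T_J$
converges in probability, as $J\to\infty$, to
\[
\theta:=\begin{cases}-a_\beta z^2,&\eta=\kappa,\\ 0,&\eta<\kappa.\end{cases}
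\]
\end{theorem}

\section{The threshold $6\pi$ and the score interpretation}
\label{sec:threshold}

This section is heuristic and is not used in the proofs.

Expanding \eqref{eq:model} in $z$ produces a gas of charges $\pm1$. The
interaction lowers the variance of $\langle A\phi,g\rangle$ by $\beta^2$ times
the variance of the charge tested against $g$. At short distances the charges
form dipoles, and dipoles with separation $u$ have intensity proportional to
$z^2|u|^{-\beta^2/2\pi}$. The loss of variance should thus be proportional to
$z^2\|g\|_*^2$. For $g=\chi e^{-i\xi\cdot x}$ this is of order
$z^2|\xi|^{2-2\kappa}$, while $v(\xi)\asymp|\xi|^2$.

For $\eta=\kappa$, definition \eqref{eq:TJ} can be rewritten as
\[
T_J=\frac1{L_J}\int w_J(\xi)\Big(\frac{|X(\xi)|^2}{v(\xi)}-1\Big)d\xi,
\qquad w_J(\xi)\asymp|\xi|^{-2\kappa}\quad(1\le|\xi|\le2^J).
\]
The weight is comparable to the relative loss of variance. So $T_J$ is the
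normalized score of \cite{Pillai}, with the frequencies grouped into smooth
bands.

The same dipoles explain why bounds that are uniform in the field stop at
$6\pi$. Such a bound on the gradient of the effective potential involves the
total length of the small dipoles,
\[
\int_{|u|\le1}|u|^{1-\beta^2/2\pi}\,du ,
\]
which is finite only for $\beta^2<6\pi$. Allowing the bound to grow with the
increments of the field supplies a second factor of $|u|$. The integral then
converges up to $8\pi$.

\section{Scale decomposition and correlation inequalities}\label{sec:scale}

From now on $0<\kappa\le\frac12$, and
\[
\alpha:=\frac{\beta^2}{8\pi}=1-\frac\kappa2 .
\]
We write $\phi(f)=\int\phi f$. For $\eps\le r\le1$ define the convolution
operators
\[
H_r=e^{-r^2A},\qquad C_r=A^{-1}H_r,\qquad \Gamma_r=C_\eps-C_r,
\]
and let $c_r=-r\partial_rC_r=2r^2H_r$ and $\sigma_r=c_r^{1/2}$. We use the same
letters for their kernels. Thus
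\begin{equation}\label{eq:kernels}
c_r(x)=\frac{e^{-m^2r^2-|x|^2/4r^2}}{2\pi},\qquad
\sigma_r(x)=\frac{e^{-m^2r^2/2-|x|^2/2r^2}}{\sqrt2\,\pi r}.
\end{equation}
Put $\sigma_r^u=\sigma_r(\cdot-u)$. Since $C_r=\int_r^\infty c_t\,dt/t$,
\begin{equation}\label{eq:incr}
0\le C_r(0)-C_r(x)\le\int_r^\infty\min\Big\{1,\frac{|x|^2}{t^2}\Big\}\frac{dt}t
\lesssim\min\Big\{\frac{|x|^{2\alpha}}{r^{2\alpha}},\
\log\Big(2+\frac{|x|}r\Big)\Big\}.
\end{equation}

Under a probability $\PP$, let $\phi_1$ be a centered Gaussian field with
covariance $C_1$, and let $B$ be an independent cylindrical Brownian motion on
$L^2(\R^2)$. Time is $\tau=\log(1/r)$, so it increases as $r$ decreases from $1$
to $\eps$. We index processes by $r$ and understand all stochastic integrals in
the time $\tau$. Define $\phi_r$ by $d\phi_r=\sigma_r\,dB$. Then $\phi_r$ is
smooth and has covariance $C_r$. Let
\[
U_\eps^1(\phi)=2z\eps^{-2\alpha}\int_\Lambda\cos\beta\phi,\qquad
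\PP_\Lambda\propto e^{U^1_\eps(\phi_\eps)}\,\PP .
\]
Under $\PP_\Lambda$ the field $\phi_\eps$ has law \eqref{eq:model}. Expectations
under $\PP$ and $\PP_\Lambda$ are written $\E$ and $\E_\Lambda$. The norm of
$L^p(\PP_\Lambda)$ is written $\|\cdot\|_{(p)}$.

\begin{lemma}[Fr\"ohlich--Park]\label{lem:ginibre}
Let $Y$ belong to the Gaussian space generated by $(\phi_1,B)$. Then
$\E_\Lambda e^Y$ is nonincreasing in $\Lambda$. In particular,
\begin{equation}\label{eq:dom}
\E_\Lambda Y^2\le\E Y^2,\qquad \|Y\|_{(p)}\le C_p(\E Y^2)^{1/2}.
\end{equation}
Moreover, $\E_\Lambda e^Q$ is nonincreasing in $\Lambda$ whenever
$Q=\int\phi_\eps(f_y)^2\,\pi(dy)$, with $\pi$ a finite positive measure and
$(f_y)$ a bounded measurable family of test functions.
\end{lemma}

\begin{proof}
Let $h(x)=\E[Y\phi_\eps(x)]$, $w=2z\eps^{-2\alpha}$ and
\[
\mathcal Z_\Lambda(h)=\E\exp\Big(w\int_\Lambda\cos\beta(\phi_\eps+h)\Big).
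\]
By the Cameron--Martin formula,
$\E_\Lambda e^Y=e^{\E Y^2/2}\mathcal Z_\Lambda(h)/\mathcal Z_\Lambda(0)$.

Take independent copies $\phi,\phi'$ of $\phi_\eps$ under $\PP$. The fields
$f=\beta(\phi+\phi'+h)/2$ and $f'=\beta(\phi-\phi'+h)/2$ are independent and
identically distributed. They satisfy $f+f'=\beta(\phi+h)$ and
$f-f'=\beta\phi'$. Hence, for $\Lambda\subset\Lambda'$,
\begin{multline*}
\mathcal Z_{\Lambda'}(0)\mathcal Z_\Lambda(h)
-\mathcal Z_{\Lambda'}(h)\mathcal Z_\Lambda(0)\\
=2\,\E\Big[e^{w\int(\mathbf 1_\Lambda+\mathbf 1_{\Lambda'})\cos f\cos f'}
\sinh\Big(w\int_{\Lambda'\setminus\Lambda}\sin f\sin f'\Big)\Big].
\end{multline*}
Expand the exponential and the hyperbolic sine. Each term is an integral, with
nonnegative weight, of $\E[\Pi(f)\Pi(f')]=(\E\Pi(f))^2$, where $\Pi$ is a
product of sines and cosines. This proves monotonicity.

Comparison with the empty set gives $\E_\Lambda e^{tY}\le e^{t^2\E Y^2/2}$ for
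all real $t$, and \eqref{eq:dom} follows. Finally, $e^Q$ is the average of
$\exp\phi_\eps\big(\sqrt2\int f_y\,W(dy)\big)$ over an independent white noise
$W$ with intensity $\pi$. Apply the first claim for fixed $W$.
\end{proof}

By \eqref{eq:dom}, $\E_\Lambda\phi_\eps(\Delta g)^2\le\|\nabla g\|_2^2$. The
embedding $H_0^3(\Omega)\subset H_0^1(\Omega)$ is Hilbert--Schmidt, so the laws
of $\Delta\phi_\eps|_\Omega$ are tight in $H^{-3}(\Omega)$.

\section{The effective potential to finite order}\label{sec:pert}

For functionals $F,F'$ of the field, let $D$ denote the derivative in $\phi$,
and put
\[
[F,F']_r=\langle DF,c_rDF'\rangle,\qquad
P_{r,\ell}F(\phi)=\E F(\phi+\zeta),
\]
where $\zeta$ is centered Gaussian with covariance $C_r-C_\ell$. For
$\eps\le\ell\le1$ define
\begin{align}
U^1_\ell&=P_{\eps,\ell}U^1_\eps=2z_\ell\int_\Lambda\cos\beta\phi,\qquad
z_\ell=z\eps^{-2\alpha}e^{-\beta^2\Gamma_\ell(0)/2}\lesssim\ell^{\kappa-2},
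\label{eq:U1}\\
U^k_\ell&=\frac12\sum_{i+j=k}\int_\eps^\ell
P_{r,\ell}[U^i_r,U^j_r]_r\,\frac{dr}r,\qquad k\ge2.\label{eq:Uk}
\end{align}
These functionals are real and even in $\phi$. For fixed $\eps$ and $\Lambda$,
each is an integral of exponentials $e^{i\beta\sum\pm\phi(x_j)}$ against bounded
kernels that are $C^1$ in $\ell$. This justifies the applications of It\^o's
formula below. For bounds that are uniform in $\eps$ we need another
representation.

An \emph{increment at scale $r$} is a linear form
\[
\lambda(\phi)=r^\alpha\,\frac{\phi(y)-\phi(y')}{|y-y'|^\alpha},\qquad y\ne y'.
\]
An \emph{elementary form} is an increment or a point evaluation. A
\emph{monomial at scale $r$} is a functional
\[
M(\phi)=e^{i\beta q(\phi)}\prod_{l=1}^{d}\lambda_l(\phi),\qquad
q=\sum_{j=1}^{d'}q_j\delta_{x_j},\quad q_j\in[-1,1],\quad
\sum_jq_j\in\mathbb Z,
\]
where the $\lambda_l$ are increments at scale $r$ and all points lie in
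$\Lambda$. The individual charges $q_j$ need not be integers. The \emph{spread}
of $M$ about $x$ is the least $s\ge1$ such that all its points lie within
distance $sr$ of $x$.

We write $F=\cO_r(b)$ if, for smooth $\phi$,
\begin{equation}\label{eq:class}
F(\phi)=r^{-2}\int_\Lambda dx\int M(\phi)\,\pi_x(dM),\qquad
\sup_x\int s^K\,d|\pi_x|\le C_Kb\quad\text{for all }K .
\end{equation}
Here $\pi_x$ is a complex measure, measurable in $x$, on monomials at scale $r$
with $d,d'\le C$.

If $F=\const+\cO_r(b)$, differentiation of \eqref{eq:class} gives, for $j\ge1$,
\begin{equation}\label{eq:deriv}
D^jF(\phi)[g_1,\dots,g_j]
=r^{-2}\int_\Lambda dx\int M(\phi)\,\lambda_1(g_1)\cdots\lambda_j(g_j)\,
d\pi^{(j)}_x .
\end{equation}
The $\lambda_i$ are elementary forms at scale $r$, whose points we count in the
spread. The measures $\pi_x^{(j)}$ obey the same bounds as $\pi_x$. By
\eqref{eq:incr}, \eqref{eq:dom} and H\"older's inequality,
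\begin{equation}\label{eq:moment}
\|M(\phi_r)\|_{(p)}\lesssim1\qquad\text{for all these monomials.}
\end{equation}

If $|y-y'|\ge r$, an increment is a combination of two point evaluations with
coefficients of modulus at most one. Otherwise it is $(|y-y'|/r)^{1-\alpha}$
times the average of a directional derivative $r\partial_e$ along a segment. Let
$\lambda,\lambda'$ be elementary forms with spreads at most $s,s'$ about $x,x'$.
It follows from \eqref{eq:kernels} that, for every $K$,
\begin{align}
|\lambda(\sigma^u_r)|&\lesssim r^{-1}s^K(1+|x-u|/r)^{-K},\label{eq:bump}\\
|\langle\lambda,c_r\lambda'\rangle|&\lesssim(ss')^K(1+|x-x'|/r)^{-K}.
\label{eq:bump2}
\end{align}

\begin{lemma}\label{lem:bracket}
If $F=\const+\cO_r(b)$ and $F'=\const+\cO_r(b')$, then $[F,F']_r=\cO_r(bb')$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:deriv} to $DF$ and $DF'$, with base points $x$ and $x'$. The
bracket is $r^{-4}$ times the integral of
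$MM'\langle\lambda,c_r\lambda'\rangle$. The product $MM'$ is a monomial, and its
spread about $x$ is at most $s+s'+|x-x'|/r$. Integrate against $r^{-2}dx'$ and
use \eqref{eq:bump2} with $K$ large.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $r\le\ell\le1$. If $F=\cO_r(b)$ is even, then
\[
P_{r,\ell}F=\const+\cO_\ell\big((\ell/r)^\kappa b\big).
\]
\end{lemma}

\begin{proof}
Let $\Sigma=C_r-C_\ell=\int_r^\ell c_t\,dt/t$. This kernel also satisfies
\eqref{eq:incr}, and $\Sigma(0)\ge\frac1{2\pi}\log(\ell/r)-C$. For an increment
$\lambda$ at scale $r$ and any point $x'$,
\[
\Var\lambda(\zeta)\lesssim1,\qquad
|\Cov(\lambda(\zeta),\zeta(x'))|\lesssim\int_r^\ell(r/t)^\alpha\frac{dt}t
\lesssim1 .
\]
Consider a monomial with spread $s$ about $x$ and total charge $Q=\sum q_j$.
Completing the square gives
\[
P_{r,\ell}M(\phi)=e^{-\beta^2\langle q,\Sigma q\rangle/2}\,e^{i\beta q(\phi)}\,
\E\prod_l\lambda_l(\phi+\zeta+i\beta\Sigma q).
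\]
This is a linear combination, with bounded coefficients, of the terms
\begin{equation}\label{eq:terms}
e^{-\beta^2\langle q,\Sigma q\rangle/2}\,e^{i\beta q(\phi)}
\prod_{l\in I}\lambda_l(\phi),\qquad I\subset\{1,\dots,d\}.
\end{equation}
Since $P_{r,\ell}F$ is even, we may replace each term by its even part. We claim
that, up to an additive constant, this even part is a superposition of monomials
at scale $\ell$, with spread at most $s$ and total mass
$\lesssim s^C(r/\ell)^{2\alpha}$.

Suppose first that $Q\ne0$. Then $|Q|\ge1$, and
\[
\langle q,\Sigma q\rangle
=Q^2\Sigma(0)-\sum_{i,j}q_iq_j\big(\Sigma(0)-\Sigma(x_i-x_j)\big)
\ge\Sigma(0)-C\log(2s).
\]
So the first factor of \eqref{eq:terms} is $\lesssim s^C(r/\ell)^{2\alpha}$. An
increment at scale $r$ is $(r/\ell)^\alpha$ times an increment at scale $\ell$,
and the claim follows. If $|I|\ge2$, it follows from this rescaling alone,
because $\langle q,\Sigma q\rangle\ge0$.

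It remains to treat $Q=0$ and $|I|\le1$. Apart from the first factor, which is
at most one, the even parts are
\begin{align*}
\cos\beta q(\phi)
&=1-\beta^2q(\phi)^2\int_0^1(1-t)\cos\big(t\beta q(\phi)\big)\,dt,\\
i\lambda_l(\phi)\sin\beta q(\phi)
&=i\beta\lambda_l(\phi)\,q(\phi)\int_0^1\cos\big(t\beta q(\phi)\big)\,dt .
\end{align*}
By neutrality, $q(\phi)=\sum_jq_j(\phi(x_j)-\phi(x))$. Each nonzero difference
is an increment at scale $\ell$ multiplied by at most $(sr/\ell)^\alpha$. The
new charges $\pm tq$ have total zero, so they are admissible. This proves the
claim.

Finally, $r^{-2}(r/\ell)^{2\alpha}=\ell^{-2}(\ell/r)^\kappa$. The factor $s^C$
is absorbed by the moments in \eqref{eq:class}.
\end{proof}

\begin{proposition}\label{prop:pert}
For every $k\ge1$ we have $U^k_\ell=\const+\cO_\ell(\ell^{k\kappa})$.
\end{proposition}

\begin{proof}
The case $k=1$ is \eqref{eq:U1}. For $k\ge2$, induction and
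Lemma~\ref{lem:bracket} show that each bracket in \eqref{eq:Uk} is
$\cO_r(r^{k\kappa})$. These brackets are even. Apply Lemma~\ref{lem:contract}
and use
\[
\int_0^\ell(\ell/r)^\kappa r^{k\kappa}\,\frac{dr}r\lesssim\ell^{k\kappa}.
\qedhere
\]
\end{proof}

Fix an integer $n$ with $n\kappa\ge11$, and put $U_r=\sum_{k\le n}U_r^k$. By
\eqref{eq:Uk},
\begin{equation}\label{eq:flow}
r\partial_rU_r=\tfrac12\tr(c_rD^2U_r)+\tfrac12[U_r,U_r]_r-\cE_r,\qquad
\cE_r=\frac12\sum_{\substack{i,j\le n\\ i+j>n}}[U^i_r,U^j_r]_r .
\end{equation}
Proposition~\ref{prop:pert} and Lemma~\ref{lem:bracket} give
\begin{equation}\label{eq:sizes}
U_r=\const+\cO_r(r^\kappa),\qquad \cE_r=\cO_r(r^{11}).
\end{equation}
The additive constants may diverge as $\eps\to0$. They play no role below.

\section{The remainder in the drift}\label{sec:remainder}

The exact effective potential $V_r=\log P_{\eps,r}e^{U^1_\eps}$ solves
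\eqref{eq:flow} with $\cE_r=0$, and $V_\eps=U_\eps$. The process
$e^{V_r(\phi_r)}$ is a bounded $\PP$-martingale. By Girsanov's theorem there is
a cylindrical Brownian motion $B'$ under $\PP_\Lambda$ such that
\begin{equation}\label{eq:sde}
d\phi_r=c_rDV_r(\phi_r)\,d\tau+\sigma_r\,dB' .
\end{equation}
Define $R_r=\sigma_r(DV_r-DU_r)(\phi_r)$, a random element of $L^2(\R^2)$.

\begin{proposition}\label{prop:remainder}
For $\eps\le\ell\le1$,
\[
\E_\Lambda\int_\eps^\ell\|R_r\|_2^2\,\frac{dr}r\lesssim|\Lambda|\,\ell^9 .
\]
\end{proposition}

\begin{proof}
Let $\tilde\phi$ start from $\tilde\phi_\ell=\phi_\ell$ and solve
$d\tilde\phi_r=\sigma_r\vartheta_r\,d\tau+\sigma_r\,dB'$, where $\vartheta$ is
adapted and bounded in $L^2$. Apply It\^o's formula to
$(V_r-U_r)(\tilde\phi_r)$, which vanishes at $r=\eps$. The two flow equations
give
\begin{multline}\label{eq:verify}
-\E_\Lambda(V_\ell-U_\ell)(\phi_\ell)\\
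=\E_\Lambda\int_\eps^\ell\Big(\tfrac12\|\vartheta_r-\sigma_rDU_r\|_2^2
-\tfrac12\|\vartheta_r-\sigma_rDV_r\|_2^2-\cE_r\Big)\frac{dr}r,
\end{multline}
with all functionals evaluated at $\tilde\phi_r$. The left side does not depend
on $\vartheta$.

We compare two controls. The first is $\sigma_rDV_r(\phi_r)$, for which
$\tilde\phi=\phi$. For the second, put
$f_r(u)=DU_r(\tilde\phi_r)[\sigma_r^u]$ and let $\vartheta_r(u)$ be the
truncation of $f_r(u)$ to $[-1/r,1/r]$. For fixed $\eps$ and $\Lambda$ this
feedback is bounded and Lipschitz from $C(\overline\Lambda)$ to $L^2$, so it
defines $\tilde\phi$. Equating the two instances of \eqref{eq:verify} and
dropping a nonpositive term, we obtain
\begin{equation}\label{eq:compare}
\tfrac12\E_\Lambda\int_\eps^\ell\|R_r\|_2^2\frac{dr}r
\le\E_\Lambda\int_\eps^\ell\Big(\cE_r(\phi_r)-\cE_r(\tilde\phi_r)
+\tfrac12\|\vartheta_r-f_r\|_2^2\Big)\frac{dr}r .
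\end{equation}

The truncation gives $|\sigma_t\vartheta_t|\lesssim1$ and
$|\nabla\sigma_t\vartheta_t|\lesssim1/t$. An increment at scale $r$ of the
accumulated drift is therefore $\lesssim\int_r^\ell(r/t)^\alpha dt/t\lesssim1$.
The increments of $\phi_\ell$ and of $\int\sigma_t\,dB'$ have bounded moments,
by \eqref{eq:incr} and \eqref{eq:dom}. Hence \eqref{eq:moment} also holds for
$\tilde\phi_r$, and \eqref{eq:sizes} yields
\[
\E_\Lambda|\cE_r(\phi_r)|+\E_\Lambda|\cE_r(\tilde\phi_r)|
\lesssim|\Lambda|r^9 .
\]
By \eqref{eq:deriv} and \eqref{eq:bump}, for every $p$,
\[
\|f_r(u)\|_{(p)}\lesssim r^{\kappa-1}k_r(u),\qquad
k_r(u):=r^{-2}\int_\Lambda(1+|x-u|/r)^{-3}dx .
\]
Here $k_r\lesssim1$ and $\int k_r\lesssim|\Lambda|$. For $p\ge2$ we have
$|\vartheta_r-f_r|^2\le r^{p-2}|f_r|^p$ pointwise, so
\[
\E_\Lambda\|\vartheta_r-f_r\|_2^2\lesssim|\Lambda|r^{p\kappa-2}.
\]
Take $p=n$ and insert these bounds in \eqref{eq:compare}.
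\end{proof}

We need this estimate only near $\Omega$, but without the factor $|\Lambda|$.
Let $\rho(u)=(1+|u|)^{-3}$ and
\[
\cR(\Lambda):=\E_\Lambda\int_\eps^1r^{-8}\int\rho(u)R_r(u)^2\,du\,\frac{dr}r .
\]

\begin{lemma}\label{lem:good}
There is a constant $C_0$ such that $\cR(\Omega)\le C_0$ and every bounded set
is contained in a square $\Lambda'$ with $\cR(\Lambda')\le C_0$.
\end{lemma}

\begin{proof}
Summing Proposition~\ref{prop:remainder} over dyadic $\ell$ gives
\[
\E_\Lambda\int_\eps^1r^{-8}\|R_r\|_2^2\,\frac{dr}r\lesssim|\Lambda|.
\]
This bounds $\cR(\Omega)$. The construction is translation covariant and $\rho$
is integrable, so it also gives $\int\cR(Q-x)\,dx\lesssim|Q|$ for every square
$Q$. Given a bounded set $\Lambda$, choose $Q$ so large that
$\{x:\Lambda\subset Q-x\}$ has measure at least $|Q|/2$. For some $x$ in this
set, $\cR(Q-x)\lesssim1$.
\end{proof}

Call $\Lambda$ \emph{regular} if $\Lambda\supset\Omega$ and
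$\cR(\Lambda)\le C_0$. This notion depends on $\eps$ and $m$, but $C_0$ does
not.

\section{Localized Fourier coefficients}\label{sec:local}

Fix $N\ge1$. For $y\in\R^2$ put
\[
g_y(x)=\chi(x)\psi(N(x-y)),\qquad
h_y=\Gamma_rAg_y=(H_\eps-H_r)g_y .
\]
Both functions vanish for $y$ outside a fixed bounded set. For a family $(F_y)$
write $\cI(F_y)=N^2\int F_y\,dy$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
S_N=\cI\big(\phi(\Delta g_y)^2-\|\nabla g_y\|_2^2\big).
\end{equation}
In particular, $S_N$ is a continuous function of $\Delta\phi\in H^{-3}(\Omega)$.

To follow $S_N$ across scales, let $Y_y=\phi(Ag_y)$ and $Z_y=DU_r(\phi)[h_y]$,
and define
\begin{equation}\label{eq:Phi}
\Phi_r(\phi)=\cI\Big((Y_y+Z_y)^2+D^2U_r(\phi)[h_y,h_y]
-\langle g_y,AH_rg_y\rangle\Big).
\end{equation}
The next lemma shows that $\Phi_r(\phi_r)$ is nearly a martingale.

\begin{lemma}\label{lem:ito}
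Under $\PP_\Lambda$, with all functionals evaluated at $\phi_r$,
\begin{multline}\label{eq:ito}
d\Phi_r=\langle\sigma_rD\Phi_r,dB'\rangle
+\langle\sigma_rD\Phi_r,R_r\rangle\,d\tau\\
+\cI\big(2(Y_y+Z_y)D\cE_r[h_y]+D^2\cE_r[h_y,h_y]\big)\,d\tau .
\end{multline}
\end{lemma}

\begin{proof}
Let $\mathcal LF=-r\partial_rF+\frac12\tr(c_rD^2F)+[U_r,F]_r$. By
\eqref{eq:sde}, the drift of $F_r(\phi_r)$ is
$\mathcal LF_r+\langle\sigma_rDF_r,R_r\rangle$. For $f=Ag_y$ and real $t$, set
\[
U_r^{(t)}(\phi)=t\phi(f)+\tfrac{t^2}2\langle f,\Gamma_rf\rangle
+U_r(\phi+t\Gamma_rf).
\]
Since $r\partial_r\Gamma_r=c_r$, this functional solves \eqref{eq:flow} with
$\cE_r(\phi+th_y)$ in place of $\cE_r(\phi)$. Therefore
\[
\mathcal L\,e^{U^{(t)}_r-U_r}
=e^{U^{(t)}_r-U_r}\big(\cE_r(\phi+th_y)-\cE_r(\phi)\big).
\]
Differentiating twice at $t=0$ gives
\[
\mathcal L\big((Y_y+Z_y)^2+\langle f,\Gamma_rf\rangle+D^2U_r[h_y,h_y]\big)
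=2(Y_y+Z_y)D\cE_r[h_y]+D^2\cE_r[h_y,h_y].
\]
Now use
$\langle f,\Gamma_rf\rangle
=\langle g_y,AH_\eps g_y\rangle-\langle g_y,AH_rg_y\rangle$
and integrate in $y$.
\end{proof}

Put
\[
\omega=\min\{(Nr)^2,(Nr)^\alpha\},\qquad\bar\omega=\max\{1,Nr\}^\alpha .
\]
Then $\omega\le\bar\omega$ and $\omega\bar\omega\le(Nr)^{2-\kappa}$.

\begin{lemma}\label{lem:bounds}
Let $\eps\le r\le1$ and $F=\const+\cO_r(b)$, and evaluate all functionals at
$\phi_r$. Let $W_y$ be random variables with $\|W_y\|_{(2p)}\le1$. Then:
\begin{enumerate}
\item[(a)] $\|Y_y\|_{(p)}\lesssim\langle g_y,AH_rg_y\rangle^{1/2}
\lesssim\min\{1,(Nr)^{-2}\}$, and $\|DF[h_y]\|_{(p)}\lesssim b\bar\omega$.
\item[(b)] $\|\cI(W_yDF[h_y])\|_{(p)}\lesssim br^{-2}\omega$, and
$\|\cI(D^2F[h_y,h_y])\|_{(p)}\lesssim br^{-2}\omega^2$.
\item[(c)] $\|\cI(W_yD^2F[h_y,\sigma_r^u])\|_{(p)}
\lesssim br^{-1}\omega\rho(u)$, and\\
$\|\cI(D^3F[h_y,h_y,\sigma_r^u])\|_{(p)}\lesssim br^{-1}\omega^2\rho(u)$.
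\item[(d)] $\cI(|\langle Ag_y,\sigma_r^u\rangle|)
\lesssim r^{-1}\min\{1,(Nr)^2\}\rho(u)$.
\end{enumerate}
If $F=U_r^1$ and $r\ge1/N$, then \textup{(a)} and \textup{(b)} hold with
$b=r^\kappa$ and with $\omega,\bar\omega$ replaced by $1$.
\end{lemma}

\begin{proof}
We have $\langle g_y,AH_rg_y\rangle\le\langle g_y,Ag_y\rangle\lesssim1$. Also,
the kernel of $AH_r$ is $O(r^{-4})$ and $\|g_y\|_1\lesssim N^{-2}$. With
\eqref{eq:dom}, this proves the first part of (a).

Let $\lambda$ be an elementary form at scale $r$ with spread at most $s$ about
$x$, and let $\bar r=\max\{r,1/N\}$. We claim that
\begin{equation}\label{eq:lambda}
|\lambda(h_y)|\lesssim\omega s^3(1+|x-y|/\bar r)^{-3},\qquad
\cI(|\lambda(h_y)|)\lesssim\omega s^3\rho(x).
\end{equation}
Write $h_y=k*f_y$, where
\[
(k,f_y)=\begin{cases}(H_\eps-H_r,\ g_y),&r\ge1/N,\\
(r^{-2}\Gamma_r,\ r^2Ag_y),&r<1/N.\end{cases}
\]
In both cases $\int(1+|u|/r)^3|k(u)|\,du\lesssim1$. Moreover,
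$\lambda(h_y)=\int k(u)\lambda^u(f_y)\,du$, where $\lambda^u$ is $\lambda$ with
its points translated by $-u$.

The supremum and $\alpha$-H\"older norms of $f_y$ give
$|\lambda^u(f_y)|\lesssim\omega$. This quantity vanishes unless one of the at
most two points of $\lambda^u$ lies in $\supp\chi$ and within $1/N$ of $y$. For
fixed $u$, this confines $y$ to a set of area $O(N^{-2})$. It also forces both
$1+|x-y|/\bar r$ and $1+|x|$ to be $\lesssim s(1+|u|/r)$. Integration in $u$
proves \eqref{eq:lambda}.

Now insert \eqref{eq:lambda} and \eqref{eq:moment} in \eqref{eq:deriv}. The
first bound in \eqref{eq:lambda} gives
$\|DF[h_y]\|_{(p)}\lesssim b\omega(\bar r/r)^2=b\bar\omega$. For (b), integrate
in $y$ first. Use the second bound on one factor $\lambda(h_y)$ and the first
bound on the other factor, if there is one. For (c), argue in the same way, and
use \eqref{eq:bump} together with
\[
r^{-2}\int\rho(x)(1+|x-u|/r)^{-6}dx\lesssim\rho(u).
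\]
The derivatives of $U^1_r$ involve only point evaluations. For these,
$|\lambda^u(g_y)|\lesssim1$, which gives the last assertion.

For (d), note that $\cI(|g_y|)\lesssim\mathbf 1_{\supp\chi}$ and
$\cI(|Ag_y|)\lesssim N^2\mathbf 1_{\supp\chi}$. Furthermore,
\[
\int_{\supp\chi}|A\sigma^u_r|\lesssim r^{-1}\rho(u),\qquad
\int_{\supp\chi}\sigma^u_r\lesssim r\rho(u).
\]
Letting $A$ act on either factor gives the two bounds in (d).
\end{proof}

\section{Diagonal asymptotics}\label{sec:diag}

We will integrate \eqref{eq:ito} from the scale
\[
\ell:=N^{-3/5}.
\]
At this scale $\Phi_\ell(\phi_\ell)$ is deterministic to leading order. Below,
$o_\eps(1)$ denotes a quantity that tends to zero as $\eps\to0$ for fixed $N$,
uniformly in $\Lambda$ and $m$.

\begin{proposition}\label{prop:diag}
Let $\Lambda\supset\Omega$, and let $N$ be so large that
$\ell<\dist(\supp\chi,\Omega^c)$. Then
\[
\E_\Lambda\big|\Phi_\ell(\phi_\ell)+a_\beta z^2N^{2-2\kappa}\big|
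\lesssim N^{2-11\kappa/5}+o_\eps(1).
\]
\end{proposition}

\begin{proof}
Since $\kappa\le\frac12$, each of the numbers
\begin{equation}\label{eq:errors}
N^2(N\ell)^{-4}=N^{2/5},\qquad
\ell^{\kappa-2}=N^{(6-3\kappa)/5},\qquad
N^{2-\kappa}\ell^{2\kappa}=N^{2-11\kappa/5}
\end{equation}
is at most $N^{2-11\kappa/5}$.

\emph{Step 1: reduction to the second order.} Split $Z_y=Z_y'+Z_y''$, where
$Z_y'$ comes from $U^1_\ell$. Lemma~\ref{lem:bounds}(a),(b) and
Proposition~\ref{prop:pert} give
\begin{align*}
\E_\Lambda\cI(Y_y^2)+\cI(\langle g_y,AH_\ell g_y\rangle)
&\lesssim N^2(N\ell)^{-4},\\
\E_\Lambda\cI\big((Z'_y)^2\big)+\E_\Lambda\big|\cI(D^2U^1_\ell[h_y,h_y])\big|
&\lesssim\ell^{2\kappa-2}+\ell^{\kappa-2},\\
\E_\Lambda\cI\big((Z''_y)^2\big)
+\sum_{k=3}^n\E_\Lambda\big|\cI(D^2U^k_\ell[h_y,h_y])\big|
&\lesssim\ell^{3\kappa-2}(N\ell)^{2-\kappa}.
\end{align*}
All of these are controlled by \eqref{eq:errors}. The only remaining term of
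\eqref{eq:Phi} is $\cI(D^2U^2_\ell[h_y,h_y])$.

\emph{Step 2: the dipole term.} Both $U^2_\ell$ and
$\frac12\big(P_{\eps,\ell}((U^1_\eps)^2)-(U^1_\ell)^2\big)$ satisfy the Duhamel
formula \eqref{eq:Uk} with $k=2$, so they agree. Writing $u=x-x'$, we get
\begin{multline}\label{eq:second}
D^2U^2_\ell(\phi)[h,h]=-\beta^2z_\ell^2\sum_\pm\iint_{\Lambda^2}
\big(e^{\mp\beta^2\Gamma_\ell(u)}-1\big)\big(h(x)\pm h(x')\big)^2\\
\times\cos\beta\big(\phi(x)\pm\phi(x')\big)\,dx\,dx'.
\end{multline}
We have $\|h_y\|_2\le2\|g_y\|_2\lesssim1/N$, so $\cI(\|h_y\|_2^2)\lesssim1$.
Consequently, any part of the kernel in \eqref{eq:second} whose expected modulus
is at most $k(u)$ contributes $O(\|k\|_1)$.

Now $\Gamma_\ell\ge0$ and $\int\Gamma_\ell\le\ell^2$, while
$\Gamma_\ell(u)\lesssim1$ for $|u|\ge\ell$. At a cost
$O(z_\ell^2\ell^2)=O(\ell^{2\kappa-2})$ we may therefore discard the upper sign,
the region $|u|>\ell$, and the term $-1$ in the region $|u|\le\ell$.

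Let $E_1(t)=\int_t^\infty e^{-s}ds/s$. We use the identity
$\int_0^t(1-e^{-s})\,ds/s=\log t+\gamma+E_1(t)$. For $|u|\le\ell$ it gives
\begin{align*}
2\pi\big(\Gamma_\ell(0)-\Gamma_\ell(u)\big)
&=\int_\eps^\ell e^{-m^2t^2}\big(1-e^{-|u|^2/4t^2}\big)\frac{dt}t\\
&=\log\frac{|u|}{2\eps}+\frac\gamma2
+\frac12E_1\Big(\frac{|u|^2}{4\eps^2}\Big)
+O\Big(\frac{|u|^{2\alpha}}{\ell^{2\alpha}}\Big).
\end{align*}
The error comes from removing $e^{-m^2t^2}$ and extending the integral to
$t>\ell$. In both steps we used $1-e^{-|u|^2/4t^2}\le(|u|/t)^{2\alpha}$. Hence
\[
z_\ell^2e^{\beta^2\Gamma_\ell(u)}
=z^2(4e^{-\gamma})^{2\alpha}|u|^{-4\alpha}e_\eps(u)
\Big(1+O\big((|u|/\ell)^{2\alpha}\big)\Big),
\]
where $e_\eps(u)=\exp(-2\alpha E_1(|u|^2/4\eps^2))$ increases to $1$ as
$\eps\to0$. By \eqref{eq:incr} and \eqref{eq:dom}, also
\[
\E_\Lambda\big|1-\cos\beta(\phi_\ell(x)-\phi_\ell(x'))\big|
\lesssim(|u|/\ell)^{2\alpha}.
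\]
As $\alpha<1$, we have
$\int_{|u|\le\ell}|u|^{-4\alpha}(|u|/\ell)^{2\alpha}du\lesssim\ell^{2\kappa-2}$.
Up to an error $O(\ell^{2\kappa-2})$ in $L^1(\PP_\Lambda)$, the term left over
from Step~1 thus equals
\begin{equation}\label{eq:dipole}
-\beta^2z^2(4e^{-\gamma})^{2\alpha}\,\cI\big(|h_y|_\eps^2\big),
\end{equation}
where
\[
|h|_\eps^2:=\iint_{\Lambda^2\cap\{|u|\le\ell\}}
\frac{(h(x)-h(x'))^2}{|u|^{4\alpha}}\,e_\eps(u)\,dx\,dx'.
\]

\emph{Step 3: the constant.} The seminorm $\|\cdot\|_*$ is a multiple of the
$\dot H^{1-\kappa}$ seminorm. Therefore
\[
|h|_\eps\le\|h\|_*\lesssim\|h\|_2^\kappa\|\nabla h\|_2^{1-\kappa}.
\]
It follows that $\|H_\eps g_y-g_y\|_*=o_\eps(1)$ and
\[
\|H_\ell g_y\|_*\lesssim N^{-\kappa}(N\ell)^{\kappa-2},\qquad
\|g_y-\chi(y)\psi(N(\cdot-y))\|_*\lesssim N^{-\kappa-1}.
\]
For $h=g_y$ the restriction to $\Lambda^2$ has no effect, by our assumption on
$\ell$. Dominated convergence gives
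\[
\cI(|g_y|_\eps^2)=\cI(\|g_y\|_*^2)+O(\ell^{2\kappa-2})+o_\eps(1),
\]
where the middle term accounts for $|u|>\ell$. Since
$\|\psi(N\cdot)\|_*=N^{-\kappa}\|\psi\|_*$ and $(N\ell)^{\kappa-2}\le N^{-3/5}$,
we conclude that
\[
\cI(|h_y|_\eps^2)=\|\chi\|_2^2\|\psi\|_*^2N^{2-2\kappa}
\big(1+O(N^{-3/5})\big)+O(\ell^{2\kappa-2})+o_\eps(1).
\]
Substitute this in \eqref{eq:dipole}.
\end{proof}

\section{Off-diagonal decay}\label{sec:off}

The leading fluctuation of $S_N$ is the martingale
\[
\cM_N:=\int_\eps^1\langle G_r,dB'\rangle,\qquad
G_r(u):=2\,\cI\big(\phi_r(Ag_y)\,\langle Ag_y,\sigma_r^u\rangle\big).
\]
At $\beta^2=6\pi$ it can be as large as the shift in
Proposition~\ref{prop:diag}. We must therefore combine many bands, and this
requires them to be nearly orthogonal.

\begin{lemma}\label{lem:off}
For $0<\eta\le\frac12$ and every $\Lambda$,
\[
\E_\Lambda\Big(\sum_{N\in\mathcal N_J}N^{-2\eta}\cM_N\Big)^2\lesssim L_J .
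\]
\end{lemma}

\begin{proof}
We display the dependence of $g_y=g_y^N$ on $N$. Let
$Q_N(\phi)=\cI(\phi(Ag_y^N)^2)$ and $Q=\sum_NN^{-2\eta}Q_N$. By It\^o's
isometry, the left side equals
\[
\E_\Lambda\int_\eps^1\|\sigma_rDQ(\phi_r)\|_2^2\,\frac{dr}r .
\]
Since $DQ$ is linear in the field, \eqref{eq:dom} bounds this by the same
expression under $\PP$. Under $\PP$, the process $Q(\phi_r)-\E Q(\phi_r)$ is a
martingale with integrand $\sigma_rDQ(\phi_r)$. So the expression is at most the
Gaussian variance of $Q(\phi_\eps)$.

For $N\le N'$, put $k(y,y')=\langle Ag_y^N,H_\eps g_{y'}^{N'}\rangle$. Then
\[
|k(y,y')|\le\|Ag_y^N\|_\infty\|g_{y'}^{N'}\|_1\lesssim(N/N')^2,\qquad
N'^2\!\int|k(y,y')|\,dy'\lesssim\|Ag^N_y\|_1\lesssim1 .
\]
By Wick's formula under $\PP$,
\[
\Cov\big(Q_N(\phi_\eps),Q_{N'}(\phi_\eps)\big)
=2N^2N'^2\iint k(y,y')^2\,dy\,dy'\lesssim NN'(N/N')^3 .
\]
Hence
\[
\Var Q(\phi_\eps)\lesssim\sum_{N\le N'}N^{1-2\eta}N'^{\,1-2\eta}(N/N')^3
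\lesssim L_J,
\]
by the inequality $2ab\le a^2+b^2$ and summation of a geometric series.
\end{proof}

\section{Separation of models via $T_J$}\label{sec:sep}

\begin{lemma}\label{lem:band}
For every $N\ge2$ and every regular $\Lambda$,
\[
\E_\Lambda\big|S_N(\phi_\eps)+a_\beta z^2N^{2-2\kappa}-\cM_N\big|
\lesssim N^{2-11\kappa/5}+o_\eps(1).
\]
\end{lemma}

\begin{proof}
For bounded $N$, each term is bounded in $L^1$ by \eqref{eq:dom} and
Lemma~\ref{lem:bounds}(a),(d). We may therefore assume that
Proposition~\ref{prop:diag} applies and that $\eps<1/N$. Note that
$2-11\kappa/5\ge9/10$.

We first compare $S_N$ with $\Phi_\eps$. We have $Ag_y=-\Delta g_y+m^2g_y$, and
\[
\E_\Lambda\big(m^2\phi_\eps(g_y)\big)^2
\lesssim\int\frac{m^4|\widehat g_y(\xi)|^2}{m^2+|\xi|^2}\,d\xi
\lesssim\int\frac{|\widehat g_y(\xi)|^2}{|\xi|}\,d\xi\lesssim N^{-3}.
\]
The centering constants in \eqref{eq:plancherel} and in $\Phi_\eps$ differ by
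$O(1)+o_\eps(1)$. Since $h_y=0$ at $r=\eps$, it follows that
\begin{equation}\label{eq:mass}
\E_\Lambda|S_N(\phi_\eps)-\Phi_\eps(\phi_\eps)|\lesssim N^{1/2}+o_\eps(1).
\end{equation}

Next we integrate \eqref{eq:ito} between the scales $\ell$ and $\eps$. Write
$\sigma_rD\Phi_r=G_r+G_r'$, where
\[
G'_r(u)=\cI\Big(2Z_y\langle Ag_y,\sigma_r^u\rangle
+2(Y_y+Z_y)D^2U_r[h_y,\sigma^u_r]+D^3U_r[h_y,h_y,\sigma^u_r]\Big).
\]
By \eqref{eq:sizes} and Lemma~\ref{lem:bounds}(a),(c),(d),
\begin{equation}\label{eq:G}
\begin{aligned}
\|G_r(u)\|_{(2)}&\lesssim\min\{N,1/r\}\rho(u),\\
\|G'_r(u)\|_{(2)}&\lesssim r^{\kappa-1}\omega\bar\omega\,\rho(u)
\le N^{2-\kappa}r\rho(u).
\end{aligned}
\end{equation}

The stochastic integral in \eqref{eq:ito} differs from $\cM_N$ by the integral
of $G'$ over $[\eps,\ell]$ and that of $G$ over $[\ell,1]$. By \eqref{eq:G}, the
$L^2$ norm of the difference is
\[
\lesssim N^{2-\kappa}\ell+\ell^{-1}\lesssim N^{2-11\kappa/5}.
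\]

For the drift involving $R$, use the Cauchy--Schwarz inequality, \eqref{eq:G}
and the regularity of $\Lambda$. Its $L^1$ norm is at most
\[
\cR(\Lambda)^{1/2}\Big(\int_\eps^\ell r^8\int
\frac{\|G_r(u)+G_r'(u)\|_{(2)}^2}{\rho(u)}\,du\,\frac{dr}r\Big)^{1/2}
\lesssim N^2\ell^4\le1 .
\]

By \eqref{eq:sizes} and Lemma~\ref{lem:bounds}(a),(b), the drift involving $\cE$
has $L^1$ norm
\[
\lesssim\int_\eps^\ell r^9\omega\bar\omega\,\frac{dr}r\lesssim N^2\ell^9\le1 .
\]

We have shown that
$\E_\Lambda|\Phi_\eps(\phi_\eps)-\Phi_\ell(\phi_\ell)-\cM_N|
\lesssim N^{2-11\kappa/5}$.
Combine this with \eqref{eq:mass} and Proposition~\ref{prop:diag}.
\end{proof}

We now sum over the bands and remove the regularity assumption.

\begin{proposition}\label{prop:uniform}
Let $0<\eta\le\kappa\le\frac12$, and let $\theta$ be as in
Theorem~\ref{thm:limit}. Then
\[
\lim_{J\to\infty}\ \limsup_{\eps\to0}\ \sup_{0<m\le m_0}\
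\sup_{\Lambda\supset\Omega}\
\E_\Lambda\big(e^{T_J(\phi_\eps)}-e^\theta\big)^2=0 .
\]
\end{proposition}

\begin{proof}
In this proof, limits are taken in the order shown and are uniform in $m$. For
regular $\Lambda$, Lemmas~\ref{lem:off} and~\ref{lem:band} give
\begin{multline*}
\E_\Lambda\Big|T_J+\frac{a_\beta z^2}{L_J}
\sum_{N\in\mathcal N_J}N^{2-4\eta}N^{-2(\kappa-\eta)}\Big|\\
\lesssim L_J^{-1/2}+\frac1{L_J}\sum_{N\in\mathcal N_J}N^{2-4\eta}N^{-\kappa/5}
+o_\eps(1).
\end{multline*}
The weights $N^{2-4\eta}/L_J$ sum to one, and each tends to zero because
$L_J\to\infty$. Hence
\begin{equation}\label{eq:L1}
\E_\Lambda|T_J-\theta|\to0\qquad\text{uniformly over regular }\Lambda .
\end{equation}

For $z=0$ this says that $\E|T_J|\to0$. Under $\PP$ we can diagonalize the
quadratic form and write $T_J=\E T_J+\sum_it_i(W_i^2-1)$, with independent
standard normal variables $W_i$. The $L^1$ and $L^2$ norms of Gaussian
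polynomials of degree at most two are equivalent, with universal constants
\cite[Chapter~5]{Janson}. So $\E T_J\to0$ and $\sum t_i^2\to0$, which implies
$\E e^{4T_J}\to1$.

By \eqref{eq:plancherel}, $T_J$ is a nonnegative quadratic form minus a
constant. Lemma~\ref{lem:ginibre} shows that $\E_\Lambda e^{tT_J}$ is
nonincreasing in $\Lambda$ for $t\ge0$. In particular,
$\E_\Lambda e^{4T_J}\le\E e^{4T_J}$. Together with \eqref{eq:L1}, this yields
\begin{equation}\label{eq:laplace}
\E_\Lambda e^{tT_J}\to e^{t\theta},\qquad t=1,2,
\end{equation}
uniformly over regular $\Lambda$.

Now let $\Lambda\supset\Omega$ be any bounded Borel set. By
Lemma~\ref{lem:good}, $\Omega$ is regular and $\Lambda$ lies in a regular set
$\Lambda'$. Monotonicity gives
\[
\E_{\Lambda'}e^{tT_J}\le\E_\Lambda e^{tT_J}\le\E_\Omega e^{tT_J}.
\]
So \eqref{eq:laplace} holds uniformly over all $\Lambda\supset\Omega$. It
remains to expand the square.
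\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\mathbf P$ be the limit along $(\eps_k,\Lambda_k,m_k)$, and take
$m_0=\sup_km_k$. The function $(e^{T_J}-e^\theta)^2$ is continuous and
nonnegative on $H^{-3}(\Omega)$. Its integral under $\mathbf P$ is therefore at
most the lower limit of its integrals along the sequence. By
Proposition~\ref{prop:uniform}, $e^{T_J}\to e^\theta$ in $L^2(\mathbf P)$. Hence
$T_J\to\theta$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa_j=2-\beta_j^2/4\pi$. If $z_2=0$, then $\mathbf P_2$ does not depend
on $\beta_2$, and we may take $\beta_2=\beta_1$. If $z_2>0$, we may interchange
the two laws. So we can assume that $\kappa_1\le\kappa_2$ and $z_1>0$.

Define $T_J$ with $\eta=\kappa_1$. By Theorem~\ref{thm:limit}, it converges in
$\mathbf P_j$-probability to a constant $\theta_j$, and
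$\theta_1=-a_{\beta_1}z_1^2<0$. If $\kappa_1<\kappa_2$, then $\theta_2=0$. If
$\kappa_1=\kappa_2$, then $z_2\ne z_1$ and $\theta_2=-a_{\beta_1}z_2^2$. In both
cases $\theta_1\ne\theta_2$.

Choose a subsequence $(J_k)$ along which the convergence is almost sure under
both laws. The Borel set $\{\lim_kT_{J_k}=\theta_1\}$ has probability one under
$\mathbf P_1$ and probability zero under $\mathbf P_2$.
\end{proof}

\end{document}
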